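\documentclass[onecolumn,prx,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}

\begin{document}
\title{Minimal Energy Cost of Localizing Relational Quantum Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement between the center of mass of a system and its relational degrees of freedom is defined relative to a reference frame. Dukehart and Mattingly studied its extraction in two limits: the $G$-twirl, which has no frame, and the $Z$-model, whose frame is a classical field. They left open the minimal energy cost and the effect of quantizing the frame. We treat the frame as a quantum system and optimize over all of its states and all translation invariant protocols. For Gaussian sources we find the exact trade-off between the energy of the frame and the extracted entanglement. We then prove that the same formula, a log-determinant integral over the modular spectrum of the center-of-mass momentum, gives the exact many-copy cost of every pure source with finite variances. The formula interpolates between the two limits. At the $G$-twirl end, only a bounded amount of entanglement is lost from any number of copies. For a single copy of any such source we find the sharp constant in the $1/\delta$ cost of extracting all but $\delta$ of the entanglement. We also prove an asymptotically sharp lower bound on the cost, exponential in the entanglement extracted from a region of fixed size.
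\end{abstract}

\maketitle

\section{Introduction}
Most arguments for a minimal length in quantum gravity rest on an exchange between distance and energy~\cite{Hossenfelder}. Resolving a small region requires a probe with a large momentum spread, and at the Planck scale the energy of the probe distorts the region it was meant to resolve. These arguments concern the position of a particle. Quantum information can also be delocalized through entanglement, and one would like to know the rate of exchange in that case.

Entanglement extraction makes the question precise. Two parties transfer the entanglement of a source into local target systems, and one asks how much energy this requires. B\'eny \emph{et al.} began the systematic study of this cost~\cite{Beny}, and Hackl and Jonsson minimized it for partner modes of quadratic ground states~\cite{HacklJonsson}. Both works take an ideal external frame for granted.

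A generally covariant theory provides no such frame. Dukehart and Mattingly~\cite{DM} addressed this in a model with translation symmetry, where the entanglement lies between the center of mass and the relational degrees of freedom~\cite{Angelo,SPM}. For superpositions of two localized branches they found that the $G$-twirl leaves nothing to extract, while a classical $Z$-model~\cite{GMH} permits extraction with a nonzero energy change. They connected the two cases by measurements of finite resolution. Minimizing the cost, and allowing the $Z$-field to become entangled with the source, were left as open problems.

Related questions have been studied for compact groups~\cite{BRS}. There the entanglement accessible under a superselection rule is an average over charge sectors~\cite{WV,BW}, and for a $U(1)$ rule the loss per copy vanishes for many copies~\cite{WV,SVC}. White, Vaccaro and Wiseman found the best reference of fixed particle number for one shared particle and made partial progress for other states~\cite{WVW}. Holevo and Yashin computed the information gained by a measurement with Gaussian noise on a Gaussian state~\cite{HY}. Most recently, Yamaguchi and Tajima showed that a one-parameter family of Fisher information matrices fixes asymptotic conversion rates between asymmetric states~\cite{YT}. That family will appear below. None of these works determines the optimal frame, or the entanglement lost with it, for a general source.

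In this paper we solve that problem for translations in $d$ dimensions. Let $L_n(E)$ be the least \emph{total} entanglement lost in extracting from $n$ copies of a pure source with one frame of mass $M$ and energy at most $E$. Our main result is that, for every source with finite position and momentum variances and every $e\geq0$,
\begin{equation}\label{main}
\lim_{n\to\infty}L_n(ne)=\min_{U\geq0,\ \tr U\leq 2Me}\ \frac12\int_0^1dt\,\ln\frac{\det(\Sigma+U)}{\det(\Sigma+U-\chi_t)} .
\end{equation}
Here $\Sigma$ is the covariance matrix of the center-of-mass momentum, $U$ is a real $d\times d$ matrix, and $\chi_t$ is the explicit single-copy matrix (\ref{chi}). Gaussian frames attain the limit, and for Gaussian sources the formula is exact at every $n$. We also obtain two general results for a single copy: the high-accuracy law (\ref{high}) and the localization bound (\ref{local}).

The paper is organized as follows. Section~\ref{sec:states} describes the source states and defines $\chi_t$. Section~\ref{sec:frameworks} introduces the quantum frame, the extraction protocols, and a continuity property that lets us compare a general source with Gaussian ones. Section~\ref{sec:results} derives the energy costs, and Section~\ref{sec:conclusions} concludes. We set $\hbar=c=1$ and use natural logarithms.

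\section{Relational states with external partitions}\label{sec:states}
\subsection{Center-of-mass and relational degrees of freedom}
The Hilbert space of several particles factorizes as $\mathcal H_C\otimes\mathcal H_R$. The factor $\mathcal H_C=L^2(\mathbb R^d)$ carries the center-of-mass position $X$ and momentum $P$, and $\mathcal H_R$ carries the relational degrees of freedom. A translation acts as $e^{-ix\cdot P}\otimes\Id$~\cite{SPM}.

A \emph{source} is a pure state $\psi$ in which $X$ and $P$ have finite variances. Their means play no role and are set to zero. We write
\begin{equation}
\Sigma_{ij}=\braket{P_iP_j},\qquad \sigma^2=\braket{|X|^2},\qquad
\ket\psi=\sum_\alpha\sqrt{\lambda_\alpha}\ket\alpha_C\ket\alpha_R .
\end{equation}
The matrix $\Sigma$ is positive definite because $P$ has a probability density. We denote the reduced states by $\rho_C$ and $\rho\equiv\rho_R$, and restrict $\mathcal H_R$ to the support of $\rho$. The Schmidt basis of $\mathcal H_C$ is completed by vectors with $\lambda_\alpha=0$.

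Gaussian states maximize the entropy at fixed second moments~\cite{HW}. In particular, a state of $d$ modes with $\braket{|X|^2}\leq A$ and $\braket{|P|^2}\leq B$ has entropy at most
\begin{equation}\label{maxent}
d\,g\!\left(\frac{\sqrt{AB}}{d}-\frac12\right),\qquad g(N)=(N+1)\ln(N+1)-N\ln N .
\end{equation}
The entanglement entropy $S$ of a source is therefore finite.

\subsection{Modular spectrum of the momentum}\label{sec:modular}
The modular operator $\Delta=\rho_C\otimes\rho^{-1}$ has eigenvalue $\lambda_\beta/\lambda_\alpha$ on $\ket\beta_C\ket\alpha_R$, and $\Delta\psi=\psi$. Its spectral weights in the vectors $P_i\psi$ are the positive semidefinite matrices
\begin{equation}
m(x)_{ij}=\sum_{\lambda_\alpha>0,\ \lambda_\beta=x\lambda_\alpha}\lambda_\alpha\,P_{i,\alpha\beta}P_{j,\beta\alpha},\qquad x\geq0 .
\end{equation}
Summing over $x$, and exchanging $\alpha$ with $\beta$, gives respectively
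\begin{equation}\label{kms}
\sum_x m(x)=\Sigma,\qquad m(1/x)=x\,m(x)^T\quad(x>0).
\end{equation}
For $0<t<1$ we define
\begin{equation}\label{chi}
(\chi_t)_{ij}=\sum_x\frac{x\,m(x)_{ij}}{t+(1-t)x}
=\sum_{\lambda_\alpha,\lambda_\beta>0}\frac{\lambda_\alpha\lambda_\beta\,P_{i,\alpha\beta}P_{j,\beta\alpha}}{t\lambda_\alpha+(1-t)\lambda_\beta},
\qquad \chi=\int_0^1\chi_t\,dt .
\end{equation}
Since $x/(t+(1-t)x)\leq1-t+tx$, Eq.~(\ref{kms}) gives $0\leq\chi_t\leq\Sigma$. Also $\chi_{1-t}=\chi_t^T$, so $\chi$ is real and symmetric. The matrices $\Sigma-\chi_t$ are the metric adjusted geometric tensors of $\rho_C$ studied in~\cite{YT}.

For real matrices $U\geq0$ and numbers $u\geq0$, let
\begin{equation}\label{Phi}
\Phi(U)=-\frac12\int_0^1dt\,\ln\det\left[\Id-(\Sigma+U)^{-1}\chi_t\right],\qquad
\Phi_*(u)=\min_{\tr U\leq u}\Phi(U).
\end{equation}
The right side of (\ref{main}) is $\Phi_*(2Me)$. The function $\Phi$ is nonincreasing in $U$. It is the increasing limit of the continuous functions $\Phi(U+\tau\Id)$ as $\tau\downarrow0$, so it is lower semicontinuous and the minimum exists.

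For $u>0$ the minimum can be approached through positive definite matrices. Indeed, $U_\epsilon=(1-\epsilon)U+\epsilon u\Id/d$ obeys $\Sigma+U_\epsilon-\chi_t\geq(1-\epsilon)(\Sigma+U-\chi_t)$, and hence $\Phi(U_\epsilon)\leq\Phi(U)+o(1)$.

The definitions of this subsection also make sense for a \emph{generalized source}. By this we mean any bipartite pure state together with $d$ commuting observables $P_i$ on $C$ that have zero mean and a finite, positive definite covariance.

\subsection{Gaussian sources and partner modes}\label{sec:gauss}
A generalized source is Gaussian if $\psi$ is a Gaussian state of finitely many modes and the $P_i$ are linear in the quadratures of $C$. Up to local symplectic transformations, such a state is a product of partner modes $(c_k,r_k)$ in the states $\sqrt{1-x_k}\sum_lx_k^{l/2}\ket{l,l}$ with $0\leq x_k<1$~\cite{BR}. The value $x_k=0$ describes a mode of $C$ in its vacuum. We can write
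\begin{equation}\label{normal}
P=\sum_k\sqrt{1-x_k}\,\big(z_kc_k+\bar z_kc_k^\dagger\big),\qquad z_k\in\mathbb C^d .
\end{equation}
Mode $k$ has mean occupation $N_k=x_k/(1-x_k)$. The vectors $c_k^\dagger\psi$ and $c_k\psi$ have $\Delta$-eigenvalues $x_k$ and $1/x_k$. The pair therefore contributes $z_kz_k^\dagger$ to $m(x_k)$ and, if $x_k>0$, contributes $x_k\bar z_kz_k^T$ to $m(1/x_k)$.

Conversely, take any finitely supported weights $m(x)\geq0$ that obey (\ref{kms}) and have $m(1)=0$. Decomposing the $m(x)$ with $x<1$ into rank-one terms defines a Gaussian source with these weights. Its operators commute, because $[P_i,P_j]$ is the number $\Sigma_{ij}-\Sigma_{ji}=0$.

This lets us approximate the weights of an arbitrary source. Keep the first $j$ pairs $\{x,1/x\}$ with $x\neq0,1$, and move the weight of all other such pairs to $x=0$. Replace the real matrix $m(1)$ by $m(1)/(1+q)$ at $q=j/(j+1)$ and $q\,m(1)/(1+q)$ at $1/q$. These changes preserve (\ref{kms}). We obtain Gaussian sources with the same $\Sigma$ and with weights $m_j$ such that
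\begin{equation}\label{approx}
\sum_xf(x)\,m_j(x)\longrightarrow\sum_xf(x)\,m(x)
\end{equation}
for every bounded function $f$ that is continuous at $x=1$.

\subsection{Example: two localized branches}\label{sec:example}
The states considered in~\cite{DM} have $d=1$ and the form
\begin{equation}\label{cat}
\ket\psi=\frac{1}{\sqrt2}\big(\ket{\varphi_+}\ket{r_+}+\ket{\varphi_-}\ket{r_-}\big).
\end{equation}
Here $\varphi_\pm$ are real Gaussian packets of position variance $b^2$ centered at $\pm\ell/2$, and we take the $r_\pm$ to be orthonormal. Put $\zeta=\ell^2/4b^2$. The Schmidt vectors are the even and odd combinations, with $\lambda=(1\pm e^{-\zeta/2})/2$. We have $\Sigma=1/4b^2$. The diagonal elements of $P$ vanish, and its element between the two Schmidt vectors has squared modulus $\Sigma\zeta/(e^\zeta-1)$. Therefore
\begin{equation}\label{catchi}
\chi_t=\frac{\Sigma\,\zeta}{e^\zeta-(2t-1)^2}.
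\end{equation}

\section{Frames, protocols and correlators}\label{sec:frameworks}
\subsection{The $Z$-model as a quantum frame}
In~\cite{DM} positions are read from the potential inside a capacitor, which is treated classically. A uniform field gives a Hamiltonian that is the sum of a center-of-mass term and a relational term. Replacing $\psi$ by the product of its marginals then leaves the mean energy unchanged. The energy change found in~\cite{DM} is conditioned on one branch of the final mixture, so it does not bound the mean cost. The energy that cannot be avoided is the energy stored in the frame, and this is the cost we minimize.

Let the frame $F$ be any quantum system with a translation generator $P_F$ and a Hamiltonian $H_F\geq|P_F|^2/2M$, where $M$ is fixed. It is prepared independently of the source. If $W$ is the random outcome of measuring $P_F$, a mean energy of at most $E$ implies
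\begin{equation}\label{budget}
\E|W|^2\leq2ME .
\end{equation}
Every law $\mu$ obeying (\ref{budget}) is realized by a pure frame, namely the constant function in $L^2(\mu)$ with $H_F=|P_F|^2/2M$. When $\mu$ has a density, this is an ordinary wave packet.

At $E=0$ the frame is translation invariant, which is the $G$-twirl. A Gaussian packet with momentum variance $\tau$ in each direction marks the origin to within $(4\tau)^{-1/2}$. The classical $Z$-model is thus the limit $E\to\infty$.

\subsection{Extraction protocols and their energy cost}\label{sec:protocol}
One party holds the $n$ centers of mass and the frame, and the other holds $R^n$. A protocol is any sequence of local operations and classical communication (LOCC) that outputs two target systems and a classical record. It is \emph{relational} if its output does not change when $C^nF$ is translated. Its \emph{yield} is the entanglement of formation of the targets, averaged over the record. This quantity does not increase under LOCC~\cite{BDSW}.

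We use the following notation. The expression $P+W$ denotes the outcome of measuring $P$ plus an independent random variable $W$. If an outcome $Y$ has density $p(y)$ and leaves $R$ in the unnormalized state $\omega_y$, its Holevo information is
\begin{equation}\label{holevo}
I(R:Y)=\int dy\,D\big(\omega_y\|p(y)\rho\big),\qquad D(\omega\|\rho)=\Tr\omega(\ln\omega-\ln\rho).
\end{equation}
It is unchanged by shifting or rescaling $Y$, and it does not increase when independent noise is added. We write $\xi_\tau$ for independent centered Gaussian noise with covariance $\tau\Id$, and $\gamma_\tau$ for its density.

Let $P_{\rm tot}=P^{(1)}+\dots+P^{(n)}$. The best yield of a relational protocol, among frames with momentum law $W$, is
\begin{equation}\label{yield}
nS-I(R^n:Y),\qquad Y=P_{\rm tot}+W .
\end{equation}
This is the analogue for translations of the accessible entanglement of~\cite{WV,BW}. The group is not compact, so we give the argument.

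For the upper bound we may purify the frame with an invariant ancilla held by the first party. Averaging the input over translations, with a Gaussian weight of variance $1/4\tau$ per direction, does not change the output. This average multiplies matrix elements between total momenta $y$ and $y'$ by $e^{-|y-y'|^2/8\tau}$. The unread measurement with Kraus operators $\gamma_\tau(y-P_{\rm tot}-P_F)^{1/2}$ has the same effect. The input can therefore be replaced by an ensemble of pure states with mean entanglement $nS-I(R^n:Y+\xi_\tau)$, which bounds the yield. Lower semicontinuity of the relative entropy gives the bound (\ref{yield}) as $\tau\to0$.

To attain the bound, take a pure frame and apply $\exp[iX^{(1)}\cdot(P_{\rm tot}-P^{(1)}+P_F)]$. Afterwards the first center of mass carries the total momentum, and translations act on no other factor. Measure that momentum and swap all the other factors into the targets. The protocol is relational, its conditional outputs are pure, and their mean entanglement is (\ref{yield}).

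The least loss at energy $E$, and the least energy for a loss $\delta$, are thus
\begin{equation}\label{loss}
L_n(E)=\inf_{\E|W|^2\leq2ME}I(R^n:P_{\rm tot}+W),\qquad E_n(\delta)=\inf\{E:L_n(E)\leq\delta\}.
\end{equation}
We may always take $W$ to be centered.

It is convenient to use the collective mode $\bar P=P_{\rm tot}/\sqrt n$, $\bar X=\sum_iX^{(i)}/\sqrt n$. We will need the fact that weak noise has a small effect, uniformly in $n$:
\begin{equation}\label{noise}
I(R^n:\bar P)\leq I(R^n:\bar P+\xi_\tau)+d\,g(\tau\sigma^2/d).
\end{equation}
By the chain rule, the difference of the two informations is at most $I(\xi_\tau:R^n,\bar P+\xi_\tau)$. Given $\xi_\tau=\xi$, the pair $(R^n,\bar P+\xi)$ is obtained by measuring $\bar P$ in the state $e^{i\xi\cdot\bar X}\psi^{\otimes n}$. The information is therefore at most the entropy of the mixture of these pure states.

That mixture is one marginal of $\int d\xi\,\gamma_\tau(\xi)^{1/2}\ket\xi\otimes e^{i\xi\cdot\bar X}\psi^{\otimes n}$. The other marginal is a mixture of the coherent states $\gamma_\tau(\xi)^{1/2}e^{i\xi\cdot x}$, with $x$ distributed as $\bar X$. Its total mean occupation is $\tau\sigma^2$, so its entropy is at most $d\,g(\tau\sigma^2/d)$. This proves (\ref{noise}).

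\subsection{Modular correlators determine the loss}\label{sec:continuity}
As $n$ grows, $R^n$ has no limiting density matrix, and (\ref{loss}) is a bounded difference of two extensive entropies. We therefore work with the \emph{modular correlators}
\begin{equation}\label{corr}
\bra\psi e^{ik_0\cdot P}\Delta^{is_1}e^{ik_1\cdot P}\cdots\Delta^{is_r}e^{ik_r\cdot P}\ket\psi ,
\end{equation}
where $\Delta^{is}$ is defined to vanish on $\ker\Delta$, also for $s=0$. The main technical step of this paper is the following property.

\emph{Continuity property. Let $(\psi_j,P_j)$ be generalized sources with bounded $\braket{|P_j|^2}$, whose correlators (\ref{corr}) converge pointwise to continuous functions. Let $W_j$ have bounded second moments and converge in law. Then for every $\tau>0$ the information $I(R_j:P_j+W_j+\xi_\tau)$ converges. Its limit depends only on $\tau$, the limiting correlators and the limiting law.}

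It is enough to prove convergence, since two sequences with the same limiting data can be interlaced. We proceed in four steps.

\emph{Step 1: a resolvent formula.} This step is a version of Kosaki's variational formula~\cite{Kosaki}. Let $T$ act on $C$ with $0<\epsilon\leq T\leq B$, and let $\omega=\Tr_C(T\ket\psi\!\bra\psi)$. Then $\epsilon\rho\leq\omega\leq B\rho$. For $s>0$ define
\begin{equation}\label{var}
\mathcal F(s)=\sup_A\left\{2\,{\rm Re}\Tr\omega A-\Tr\rho AA^\dagger-s\Tr\omega A^\dagger A\right\},
\end{equation}
where $A$ runs over bounded operators on $R$. Optimizing each element $\bra{\rho_a}A\ket{\omega_b}$ in the two eigenbases gives
\begin{equation}
\mathcal F(s)=\sum_{a,b}|\braket{\rho_a|\omega_b}|^2\frac{\omega_b^2}{\rho_a+s\omega_b},\qquad\text{so that}\qquad
D(\omega\|\rho)=\int_0^\infty ds\left[\mathcal F(s)-\frac{\Tr\omega}{1+s}\right].\label{integral}
\end{equation}
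Inserting $\omega/B\leq\rho\leq\omega/\epsilon$ in (\ref{var}) shows that
\begin{equation}\label{dom}
\frac{\Tr\omega}{s+1/\epsilon}\leq\mathcal F(s)\leq\frac{\Tr\omega}{s+1/B}.
\end{equation}

In terms of $\phi=A\psi$, the expression in (\ref{var}) is $2\,{\rm Re}\braket{T\psi|\phi}-\bra\phi\Delta^{-1}\ket\phi-s\bra\phi T\ket\phi$. These vectors $\phi$ form a core for the quadratic form of $\Delta^{-1}$ on the support of $\Delta$. The domain of that form is the range of $\Gamma=[\Delta/(1+\Delta)]^{1/2}$. Substituting $\phi=\Gamma\eta$ and maximizing over $\eta$ gives
\begin{equation}\label{resolvent}
\mathcal F(s)=\bra\psi T\Gamma\,Q^{-1}\,\Gamma T\ket\psi,\qquad Q=\Id-\Gamma^2+s\,\Gamma T\Gamma .
\end{equation}
Since $\min(1,s\epsilon)\leq Q\leq\max(1,sB)$, the inverse $Q^{-1}$ can be approximated in norm by polynomials in $Q$ that do not depend on the source.

\emph{Step 2: convergence of polynomials.} Let $f_j$ be the density of $W_j+\xi_\tau$. Fix $y$ and put $T_j=f_j(y-P_j)$, so that $\omega_{y,j}=\Tr_C(T_j\ket{\psi_j}\!\bra{\psi_j})$. We have $0\leq T_j\leq(2\pi\tau)^{-d/2}$. We claim that the expectation of every polynomial in $T_j$ and $\Gamma_j$ converges.

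Call a sequence of vectors \emph{simple} if it is a finite sum of integrals of products of the operators $e^{ik\cdot P_j}$ and $\Delta_j^{is}$ applied to $\psi_j$, against finite complex measures independent of $j$. Inner products of simple sequences converge, by dominated convergence. Call a sequence \emph{regular} if, to any accuracy, some simple sequence approximates it in norm for all large $j$. Inner products of regular sequences converge as well. It remains to show that the uniformly bounded operators $T_j$ and $\Gamma_j$ map simple sequences to regular ones.

For $T_j$ this holds because the Fourier transforms of the $f_j$ converge in $L^1$. For $\Gamma_j$, let $\phi_j$ be simple. Then $\bra{\phi_j}\Delta_j^{is}\ket{\phi_j}$ converges to a continuous function of $s$. By L\'evy's continuity theorem, the spectral measures of $\ln\Delta_j$ in $\phi_j$, taken on the support of $\Delta_j$, are tight. On $\phi_j$ we can therefore replace $\Gamma_j$ by a fixed smooth, compactly supported function of $\ln\Delta_j$, with a uniformly small error. Such a function is an integral of $\Delta_j^{is}$ against an integrable weight. This proves the claim.

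\emph{Step 3: convergence of relative entropies.} Apply Step 1 to $T_j+\epsilon$. By (\ref{resolvent}) and Step 2, $\mathcal F_j(s)$ converges for each $s$. By (\ref{integral}), (\ref{dom}) and dominated convergence, $D(\omega_{y,j}+\epsilon\rho_j\|\rho_j)$ converges. The regulator is removed by
\begin{equation}
\epsilon\ln\epsilon\leq D(\omega+\epsilon\rho\|\rho)-D(\omega\|\rho)\leq-\Tr\omega\,\ln(1-\epsilon),\qquad 0<\epsilon<1 .
\end{equation}
The left inequality is superadditivity of $D$ in its first argument. The right inequality is joint convexity, applied to $\rho=(1-\epsilon)\rho+\epsilon\rho$~\cite{OP}. Both bounds vanish as $\epsilon\to0$, uniformly in $j$. Hence $D(\omega_{y,j}\|\rho_j)$ converges, and so does $p_j(y)=\braket{T_j}$.

\emph{Step 4: integration over outcomes.} The integrand of (\ref{holevo}) equals $D(\omega_{y,j}\|\rho_j)-p_j\ln p_j$, so it converges pointwise. With $B=(2\pi\tau)^{-d/2}$, it lies between $0$ and
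\begin{equation}
p_j\ln(B/p_j)\leq\min\left\{B,\ p_j|y|+Be^{-|y|}\right\}.
\end{equation}
The first bound gives convergence on every ball. The second makes the tails uniformly small, because the $p_j$ have bounded second moments. This completes the proof.

\section{Minimal energy of extraction in relational systems}\label{sec:results}
\subsection{Exact cost for Gaussian sources}\label{sec:exact}
We first show that, for a generalized Gaussian source and any $W$ with covariance $U$,
\begin{equation}\label{worst}
I(R:P+W)\geq\Phi(U),\qquad\text{with equality if $W$ is Gaussian.}
\end{equation}
The inequality is a quantum form of the worst additive noise lemma~\cite{DC}. The value for Gaussian $W$ is the entropy reduction computed in~\cite{HY}. We need it in a form that involves only $\chi_t$.

Let $V$ be the covariance matrix of the quadratures of $R$, normalized to $\Id/2$ in the vacuum, and let $K$ be their cross-covariance with $P$. Given $Y=y$, displace $R$ by $-K(\Sigma+U)^{-1}y$. This does not change its entropy, and the displaced states average to a state with covariance
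\begin{equation}
V'=V-K(\Sigma+U)^{-1}K^T .
\end{equation}
By concavity and the maximum entropy property, the mean conditional entropy is at most the entropy $S(V')$ of the Gaussian state with this covariance. If $W$ is Gaussian, every displaced conditional state is that Gaussian state. Hence $I\geq S(V)-S(V')$, with equality for Gaussian $W$.

For $k$ modes with symplectic form $\Omega$ and symplectic eigenvalues $\nu_l$, we have $\det(V+is\Omega)=\prod_l(\nu_l^2-s^2)$. Since $\int_{-1/2}^{1/2}\ln(\nu+s)\,ds=g(\nu-\frac12)-1$, the entropy is
\begin{equation}
S(V)=k+\frac12\int_{-1/2}^{1/2}ds\,\ln\det(V+is\Omega).
\end{equation}
Sylvester's determinant identity then gives
\begin{equation}\label{sylv}
S(V)-S(V')=-\frac12\int_{-1/2}^{1/2}ds\,\ln\det\left[\Id-(\Sigma+U)^{-1}K^T(V+is\Omega)^{-1}K\right].
\end{equation}
In the basis $(r_k,r_k^\dagger)$ of Section~\ref{sec:gauss}, the matrix $V+is\Omega$ is diagonal. Its entries are $N_k+t$ and $N_k+1-t$, where $t=\frac12\pm s$ according to the sign convention for $\Omega$. Equation~(\ref{normal}) gives $\braket{Pr_k}=\sqrt{N_k}\,z_k$. Therefore
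\begin{equation}
K^T(V+is\Omega)^{-1}K=\sum_k\left[\frac{N_k\,z_kz_k^\dagger}{N_k+t}+\frac{N_k\,\bar z_kz_k^T}{N_k+1-t}\right]=\chi_t .
\end{equation}
The two terms are the contributions of $x_k$ and $1/x_k$ to (\ref{chi}). So (\ref{sylv}) equals $\Phi(U)$, which proves (\ref{worst}).

For $n$ copies, apply the same real orthogonal mixing of the copies to $C^n$ and to $R^n$. This preserves the centered Gaussian state $\psi^{\otimes n}$, and it can be chosen to take $\bar P$ to $P^{(1)}$. Thus $I(R^n:P_{\rm tot}+W)=I(R:P+W/\sqrt n)$, and every Gaussian source obeys
\begin{equation}\label{gaussloss}
L_n(E)=\Phi_*(2ME/n)\qquad\text{for all $n$ and $E$.}
\end{equation}

In one dimension the center of mass is a single mode, with $S=g(N)$ and $\chi_t=\Sigma N(N+1)/[(N+t)(N+1-t)]$. The best single-copy yield is then $g(N')$, where $N'(N'+1)=N(N+1)\,2ME/(\Sigma+2ME)$. Equivalently, the minimal energy needed to extract $g(N')<S$ is
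\begin{equation}\label{oned}
E_{\min}=\frac{\Sigma}{2M}\,\frac{N'(N'+1)}{N(N+1)-N'(N'+1)} .
\end{equation}

\subsection{From $G$ to $Z$ for arbitrary sources}\label{sec:universal}
We now prove (\ref{main}). We begin with the correlators of $(\psi^{\otimes n},\bar P)$, following the central limit theorem for fluctuation operators~\cite{GVV}. The modular operator is $\Delta^{\otimes n}$. Each correlator is therefore the $n$th power of (\ref{corr}), with $k_l$ replaced by $k_l/\sqrt n$.

Write $e^{ik_l\cdot P/\sqrt n}=\Id+D_l$. Finite variance gives
\begin{equation}
D_l\psi=\frac{ik_l\cdot P}{\sqrt n}\psi+o(n^{-1/2}),\qquad \braket{D_l}=-\frac{k_l\cdot\Sigma k_l}{2n}+o(n^{-1}),
\end{equation}
and likewise for $D_l^\dagger\psi$. Expand the product and sort its terms by the leftmost and rightmost factor $D_l$. The unitaries between those two factors tend strongly to $\Id$, and $\Delta^{is}\psi=\psi$. The $n$th power therefore converges to
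\begin{equation}\label{clt}
\exp\Big[-\frac12\sum_lk_l\cdot\Sigma k_l-\sum_{l<l'}k_l\cdot\mathcal C(s_{l+1}+\dots+s_{l'})\,k_{l'}\Big],\qquad
\mathcal C(s)=\sum_{x>0}x^{is}m(x).
\end{equation}
This is a continuous function of its arguments.

For a Gaussian source, the orthogonal mixing of Section~\ref{sec:exact} shows that the correlators are independent of $n$. They are thus given exactly by (\ref{clt}). By (\ref{approx}), the Gaussian approximants $(\psi_j,P_j)$ of Section~\ref{sec:gauss} have the same limiting correlators as $(\psi^{\otimes n},\bar P)$. Equation~(\ref{approx}) also gives $\chi_t^{(j)}\to\chi_t$. Since $\chi_t^{(j)}\leq\Sigma$, dominated convergence gives $\Phi_j(U+\tau\Id)\to\Phi(U+\tau\Id)$ for $\tau>0$.

Suppose now that $W_n/\sqrt n$ has bounded second moments and converges in law to a variable $W$ with covariance $U$. The continuity property and (\ref{worst}) give
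\begin{equation}\label{key}
\lim_nI\big(R^n:\bar P+W_n/\sqrt n+\xi_\tau\big)=\lim_jI(R_j:P_j+W+\xi_\tau)\geq\Phi(U+\tau\Id),
\end{equation}
with equality if $W$ is Gaussian. Both halves of (\ref{main}) follow from this.

For the lower bound, take any frames with $\E|W_n|^2\leq2Mne$. The laws of $W_n/\sqrt n$ are tight. We may therefore pass to a subsequence along which the loss tends to its lower limit and the laws converge. Fatou's lemma gives $\tr U\leq2Me$ for the limit. Adding $\xi_\tau$ cannot increase the information, so (\ref{key}) bounds the limiting loss below by $\Phi(U+\tau\Id)$. Letting $\tau\downarrow0$ gives $\liminf_nL_n(ne)\geq\Phi_*(2Me)$.

For the upper bound with $e>0$, take $U>0$ with $\tr U\leq2Me$ and a Gaussian frame of covariance $nU$. For small $\tau$, $W_n/\sqrt n$ is the sum of $\xi_\tau$ and an independent Gaussian variable. The equality case of (\ref{key}) gives
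\begin{equation}\label{gaussframe}
I(R^n:P_{\rm tot}+W_n)\longrightarrow\Phi(U).
\end{equation}
Positive definite matrices approach the minimum in (\ref{Phi}), so $\limsup_nL_n(ne)\leq\Phi_*(2Me)$. For $e=0$, Eqs.~(\ref{noise}) and (\ref{key}) give $\limsup_nL_n(0)\leq\Phi(\tau\Id)+d\,g(\tau\sigma^2/d)$, and we let $\tau\downarrow0$. This proves (\ref{main}).

If $\chi=0$ then $\Phi_*$ vanishes identically. Otherwise it is strictly decreasing, since adding $\tau\Id$ to a minimizer lowers $\Phi$. In both cases (\ref{main}) can be inverted, and the minimal energy per copy for a total loss $\delta>0$ is
\begin{equation}\label{cost}
\lim_{n\to\infty}\frac{E_n(\delta)}{n}=\frac{1}{2M}\inf\{u\geq0:\Phi_*(u)\leq\delta\}.
\end{equation}

The function $\Phi_*$ is the optimal interpolation between the two constructions of~\cite{DM}. It tends to zero in the $Z$-model limit $u\to\infty$, and it is finite at the $G$-twirl end. Indeed, a measurement of the collective mode yields at most the entropy of that mode, so (\ref{maxent}) gives
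\begin{equation}
L_n(0)\leq d\,g\!\left(\frac{\sigma\sqrt{\tr\Sigma}}{d}-\frac12\right)\qquad\text{for all }n .
\end{equation}
For one copy the twirl destroys everything, $L_1(0)=S$, in agreement with~\cite{DM}. For many copies it leaves $nS-\Phi(0)+o(1)$.

\subsection{A single copy at high accuracy}
For one copy of any source, we claim that
\begin{equation}\label{high}
\lim_{E\to\infty}E\,L_1(E)=\frac{(\tr\chi^{1/2})^2}{4M}.
\end{equation}
When $\chi\neq0$, this says that $E_1(\delta)\sim(\tr\chi^{1/2})^2/(4M\delta)$ as $\delta\to0$. We write $v=2ME$.

The upper bound follows from the many-copy result. Let $W_n$ be Gaussian with covariance $nU>0$, and let $Y=P_{\rm tot}+W_n$. The copies of $R$ are uncorrelated, so $I(R^n:Y)\geq nI(R^{(1)}:Y)$. For the first copy, $P^{(2)}+\dots+P^{(n)}+W_n$ is an admissible frame momentum with second moment at most $n\tr(\Sigma+U)$. By (\ref{gaussframe}) and the monotonicity of $L_1$,
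\begin{equation}
\limsup_{v\to\infty}vL_1\leq\tr(\Sigma+U)\,\Phi(U).
\end{equation}
Put $U=\kappa U_0$ and let $\kappa\to\infty$. The right side tends to $\frac12\tr U_0\,\tr(U_0^{-1}\chi)$, whose infimum over $U_0>0$ is $\frac12(\tr\chi^{1/2})^2$.

For the lower bound we use two standard facts about a bounded Hermitian operator $A$ with $\Tr\rho A=0$~\cite{OP}. For every state $\rho'$,
\begin{equation}\label{gibbs}
D(\rho'\|\rho)\geq\Tr\rho'A-\ln\Tr e^{\ln\rho+A},\qquad
\ln\Tr e^{\ln\rho+A}=\frac12\sum_{\alpha,\beta}\Lambda_{\alpha\beta}|A_{\alpha\beta}|^2+O(\|A\|^3).
\end{equation}
The quadratic form is the Kubo--Mori norm, with $\Lambda_{\alpha\beta}^{-1}=\int_0^1dt\,[t\lambda_\alpha+(1-t)\lambda_\beta]^{-1}$.

Let $\chi^{(k)}$ be the sum defining $\chi$, restricted to the first $k$ Schmidt vectors, and put $a=\tr(\chi^{(k)})^{1/2}$. Define operators $J_i$ on $R$ by $(J_i)_{\alpha\beta}=\sqrt{\lambda_\alpha\lambda_\beta}\,P_{i,\beta\alpha}/\Lambda_{\alpha\beta}$ for $\alpha,\beta\leq k$, and zero otherwise. Both $\braket{P_i\otimes J_j}$ and the Kubo--Mori Gram matrix of the $J_i$ equal $\chi^{(k)}_{ij}$. Using the pseudo-inverse, set
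\begin{equation}
\mathcal A=a\,(\chi^{(k)})^{-1/2}\big(J-\braket J\big).
\end{equation}
Subtracting the mean can only reduce the Kubo--Mori norm. So $\sum_i\braket{P_i\otimes\mathcal A_i}=a^2$, and $\theta\cdot\mathcal A$ has squared Kubo--Mori norm at most $a^2|\theta|^2$ for $\theta\in\mathbb R^d$.

Let $\pi$ be the nearest-point projection onto the ball of radius $v^{3/4}$. Apply (\ref{gibbs}) to the conditional state of $R$ with $A=\pi(y)\cdot\mathcal A/v$, and average over $y$. We have $\|A\|=O(v^{-1/4})$ and $\E|Y|^2\leq v+\tr\Sigma$, so the logarithm contributes at most $(1+o(1))a^2/2v$.

Since $\braket{\mathcal A}=0$, the linear term equals
\begin{equation}
\frac1v\,\E_W\sum_i\big\langle[\pi(P+W)-\pi(W)]_i\otimes\mathcal A_i\big\rangle .
\end{equation}
The bracket differs from $P$ by at most $2|P|$, and only when $|P|$ or $|W|$ exceeds $v^{3/4}/2$. The event for $W$ has probability at most $4v^{-1/2}$. As $\braket{|P|^2}$ is finite, the linear term is $(a^2+o(1))/v$, uniformly over frames. Thus $\liminf vL_1\geq a^2/2$. Letting $k\to\infty$ proves (\ref{high}).

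\subsection{The cost of localization within a region}
We next fix only the size $\sigma$ of the region occupied by the center of mass. For one copy of every source,
\begin{equation}\label{local}
S-L_1(E)\leq d\,g\!\left(\frac{\sigma\sqrt{2ME}}{d}\right).
\end{equation}
Replacing $W$ by $W+\xi_\tau$ can only raise the yield (\ref{yield}). Realize the new law, of density $f$, by a frame with momentum wave function $\sqrt f$. Its mean position is zero, and its position variance is one quarter of the Fisher information of $f$. That is at most $d/4\tau$, because $f$ is a mixture of translates of $\gamma_\tau$.

In the optimal protocol of Section~\ref{sec:protocol}, the first target receives the mode with position $X_F-X$ and momentum $P_F$. By concavity the yield is at most the entropy of that mode, whose moments obey
\begin{equation}
\braket{|X_F-X|^2}\leq\sigma^2+\frac{d}{4\tau},\qquad\braket{|P_F|^2}\leq2ME+d\tau .
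\end{equation}
The infimum over $\tau$ of the product of these bounds is $(\sigma\sqrt{2ME}+d/2)^2$. Equation~(\ref{maxent}) now gives (\ref{local}).

The bound is nearly attained. Take $d$ identical one-dimensional Gaussian sources with position variance $\sigma^2/d$, no position--momentum correlation, and momentum variance tending to infinity. By (\ref{oned}), the energy needed to extract $d\,g(N')$ tends to $d^2N'(N'+1)/2M\sigma^2$. The infimum over all sources of spread $\sigma$ of the energy needed to extract $S'=d\,g(N')$ therefore satisfies
\begin{equation}
\frac{d^2N'^2}{2M\sigma^2}\leq E_{\min}\leq\frac{d^2N'(N'+1)}{2M\sigma^2},\qquad
E_{\min}\sim\frac{d^2\,e^{2S'/d-2}}{2M\sigma^2}\quad(S'\to\infty).
\end{equation}

The same argument applies to relativistic frames, including quantum fields, for which we assume only the spectrum condition $H_F\geq|P_F|$. Take $\tau=\sigma^{-2}$, so that $\braket{|P_F|}\leq E+\sqrt d/\sigma$ after smoothing. The entropy of a state of $d$ modes is at most the sum of its position and momentum differential entropies, minus $d\ln2\pi$~\cite{FL}. Maximizing these two entropies under the moment bounds gives
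\begin{equation}\label{rel}
\text{yield}\leq d\ln(1+\sigma E)+c_d ,
\end{equation}
where $c_d$ depends only on $d$. This bound does not involve the mass of the frame or its number of field species.

\subsection{Two localized branches}
Finally we return to the states (\ref{cat}). Let $h$ be the binary entropy and $\theta=\min(\ell\sqrt{2ME},\pi/2)$. For a single copy,
\begin{equation}\label{catbound}
h\!\left(\frac{1+\cos\theta}{2}\right)-\frac12\ln\left(1+\frac{\pi^2b^2}{\ell^2}\right)\leq S-L_1(E)\leq h\!\left(\frac{1+\cos\theta}{2}\right).
\end{equation}
Given $Y$, the state of $R$ in the basis $r_\pm$ has diagonal entries $\frac12$ and off-diagonal entry $\frac12\E[e^{-i\ell P}|Y]$. A phase rotation depending on $Y$ turns this entry into $\frac12\E[e^{i\ell W}|Y]$. The yield is the entropy $h\big((1+|\E e^{i\ell W}|)/2\big)$ of the averaged rotated state, minus the Holevo information of the rotated ensemble. That information lies between $0$ and $I(W:Y)\leq\frac12\ln(1+4b^2\,\E W^2)$.

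The function $w\mapsto\cos\min(\ell\sqrt w,\pi)$ is convex and nonincreasing. Jensen's inequality therefore gives $|\E e^{i\ell W}|\geq\cos\theta$, which is the Mandelstam--Tamm bound~\cite{MT}. This proves the upper bound in (\ref{catbound}). The frame with $W=\pm\theta/\ell$, each with probability $\frac12$, proves the lower bound.

In the localized limit $b/\ell\to0$ the two bounds agree. A full ebit can then be extracted exactly when
\begin{equation}
E\geq\frac{\pi^2}{8M\ell^2}.
\end{equation}
For many copies and no frame at all, Eqs.~(\ref{main}) and (\ref{catchi}) give the total loss
\begin{equation}
\lim_{n\to\infty}L_n(0)=-\frac12\int_0^1dt\,\ln\left[1-\frac{\zeta}{e^\zeta-(2t-1)^2}\right]\sim\frac{\ell^2}{8b^2}\,e^{-\ell^2/4b^2}\qquad(b/\ell\to0).
\end{equation}
The $G$-twirl removes all of the entanglement from one copy of this state. From many copies it removes an amount that is exponentially small in $\ell^2/b^2$.

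\section{Conclusions}\label{sec:conclusions}
We have determined the energy that a quantum frame must carry in order to move center-of-mass/relational entanglement into local targets. The loss of entanglement equals the information that the total momentum reveals about the relational degrees of freedom. The frame hides this information behind its own momentum spread, which costs energy. For Gaussian sources, and for many copies of any source, the best frame is Gaussian and the trade-off is given by $\Phi_*$. For a single copy of any source, the matrix $\chi$ fixes the cost of high accuracy.

The results assume a pure source and a frame that is initially uncorrelated with it. They concern the energy carried by the frame, and they assign no further cost to the relational operations. We have not obtained a rate of convergence in (\ref{main}). For one copy of a general non-Gaussian source at intermediate energy, the answer remains the variational problem (\ref{loss}).

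Dukehart and Mattingly asked whether extraction of this kind might reproduce black hole physics. Our model contains no gravity, so we can offer only a heuristic remark. If the frame has a size of order $\sigma$ and is not to collapse, then $E\lesssim\sigma/G$. Equation~(\ref{rel}) then limits the yield from one center of mass to the logarithm of the area in Planck units. An area law would have to come from many independently localized systems. Extending (\ref{main}) to a symmetry that acts locally on such systems is a natural next step.

\end{document}
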